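\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[A Projective Master Space for Compactified Universal Jacobians]{A Projective Master Space for Compactified Universal Jacobians over Stacks of Stable Maps}
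\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any fixed rank and degree, the compactified universal Jacobians over $\Mb_{g,n}(X,\beta)$ attached to all polarisations are GIT quotient stacks of one projective scheme, for ample linearisations depending linearly on the stability condition. The construction works over $\Z$. We determine the walls of this variation of GIT exactly, in terms of products of unitary matrices. Over $\Mb_{g,n}$ with $n$ large, the walls form a hyperplane arrangement if and only if the rank is at most two or the genus is at most one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the way in which compactified universal Jacobians over $\Mb_{g,n}(X,\beta)$, and their higher rank analogues, depend on the polarisation. We show that they all come from a single projective GIT problem, and we find its walls.

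The first such compactifications were built over $\overline{M}_g$ by Caporaso \cite{Cap} and Pandharipande \cite{Pan}. With marked points there are many of them \cite{KP,Melo}, and in rank one Kass and Pagani \cite{KP} showed that they are indexed by the regions of a hyperplane arrangement. Cooper \cite{Coo} treated all ranks and all targets over $\C$. For a finite set of polarisations $\bigotimes_i\LL_i^{\sigma_i}$, his main theorem gives a quasi-projective scheme having the corresponding moduli spaces as good quotients. It recovers the moduli stack when every $\sigma_i$ is positive. His chamber structure depends on the auxiliary sheaves $\LL_i$, and he asks whether the intrinsic decomposition of Kass and Pagani extends to higher rank and to stable maps. We strengthen his theorem and answer this question.

\subsection*{Summary of Results}
Let $R$ be an excellent ring, for example $\Z$ or a field. Let $X$ be a projective $R$-scheme, and let $\pi:\CC\to\M=\Mb_{g,n}(X,\beta)$ be the universal curve. Fix a rank $r\geq1$ and a degree $d$, and put $\chi=d+r(1-g)$.

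Let $N^1$ be the group of line bundles on $\CC$, modulo those of degree zero on every component of every geometric fibre. The \emph{stability space} $V\subset N^1_\R$ is the affine space of classes of degree $\chi/r$ on every fibre. For $\phi\in V$ and a fibre $C$, write $\phi_v$ for the degree on the component $v$. Put $\phi(a)=\sum_va_v\phi_v$ for a vector $a=(a_v)$, and $\phi(F)=\phi(a)$ for a sheaf $F$ of multirank $a$. A torsion-free sheaf $F$ is \emph{$\phi$-semistable} if
\[\chi(F)=\phi(F)\qquad\text{and}\qquad\chi(G)\leq\phi(G)\ \text{ for all }G\subset F,\]
and \emph{$\phi$-stable} if moreover equality holds only for $G=0,F$. Let $\Jb(\phi)$ be the $\mathbb G_m$-rigidified stack of $\phi$-semistable sheaves of uniform rank $r$ on the fibres of $\pi$. Gieseker semistability for a relatively ample $\LL$ is the case $\phi_\LL=\frac{\chi}{r\deg\LL}\LL$.

\begin{thmx}\label{A}
Let $P\subset V$ be bounded. There are a projective $R$-scheme $Z$, an action on $Z$ of a group $K=PGL_N\times GL_w$, and an affine-linear map $\ell:V_\Q\to\mathrm{Pic}^K(Z)_\Q$, such that the following hold for every rational $\phi\in P$.
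\begin{enumerate}
\item The class $\ell(\phi)$ is ample, and $\Jb(\phi)\cong[Z^{ss}(\ell(\phi))/K]$. Stable sheaves correspond to stable points. All these isomorphisms are restrictions of a single one.
\item The projective scheme $\overline J(\phi)=Z\git_{\ell(\phi)}K$ is an adequate moduli space for $\Jb(\phi)$, and a good moduli space if $\Q\subset R$. It maps to $\overline M_{g,n}(X,\beta)$, and its geometric points are the isomorphism classes of stable maps equipped with a $\phi$-polystable sheaf of uniform rank $r$.
\end{enumerate}
The set $P$ can be chosen to contain $\phi_\LL$ for every relatively ample $\LL$, and so that every $\Jb(\psi)$ with $\psi\in V$ is isomorphic over $\M$ to some $\Jb(\phi)$ with $\phi\in P$ rational.
\end{thmx}

To describe the walls, put $\ee(x)=\exp(2\pi ix)$. Let $\Gamma$ be the dual graph of a fibre, with vertex genera $g_v$. Call a vector $a$ of non-negative integers \emph{$\phi$-admissible} if there are unitary matrices $\rho_h\in U(a_v)$, one for each half-edge $h$ at each vertex $v$, such that:
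\begin{enumerate}
\item[(E)] for each edge $\{h,h'\}$, the matrices $\rho_h$ and $\rho_{h'}^{-1}$ have the same eigenvalues other than $1$, counted with multiplicity;
\item[(V)] for each vertex $v$, the matrix $\ee(\phi_v)\prod_{h\text{ at }v}\rho_h$ is a product of $g_v$ commutators in $U(a_v)$.
\end{enumerate}
Thus (V) asks for the identity if $g_v=0$, and for determinant one if $g_v>0$. A \emph{witness} for $\phi$ is a pair $(\Gamma,a)$, with $0\leq a_v\leq r$, such that $a$ and $r-a$ are $\phi$-admissible and $\psi\mapsto\psi(a)$ is not constant on $V$.

\begin{thmx}\label{B}
The sets $\sigma(\phi)=\{\psi\in V:\Jb(\phi)\subset\Jb(\psi)\}$ are the cells of a locally finite, periodic, rational polyhedral decomposition of $V$. Moreover:
\begin{enumerate}
\item $\Jb(\phi)=\Jb(\psi)$ if and only if $\phi$ and $\psi$ lie in the relative interior of the same cell;
\item if $\phi\in\sigma(\psi)$, the morphism $\overline J(\psi)\to\overline J(\phi)$ is surjective;
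\item the union $\WW$ of the cells of positive codimension is exactly the set of points which have a witness.
\end{enumerate}
\end{thmx}

By Theorem \ref{A}, over $P$ this is the decomposition by GIT-equivalence on $Z$. In particular, crossing $\WW$ gives a Thaddeus flip whose two contractions are surjective. So the Kass--Pagani decomposition extends to all ranks and targets as a polyhedral complex. The next theorem shows that in general it does not extend as a hyperplane arrangement.

\begin{thmx}\label{C}
Let $R$ be an algebraically closed field, and let $d$ be arbitrary.
\begin{enumerate}
\item Over $\Mb_{g,n}$, the set $\WW$ is a union of hyperplanes if $r\leq2$ or $g\leq1$.
\item Over $\Mb_{g,n}$, it is not a union of hyperplanes if $r\geq3$ and either $g,n\geq3$, or $g=2$ and $n\geq3r-1$.
\item Over $\Mb_{g,n}(X,\beta)$, it is a union of hyperplanes if $r=1$. It is not if $r,g,n\geq3$ and $\Mb_{g-2,n-1}(X,\beta)\neq\emptyset$.
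\end{enumerate}
\end{thmx}

For $n\geq3r-1$, parts (1) and (2) cover all cases. We do not decide the remaining cases with few markings. The rank two hyperplanes are listed in Proposition \ref{ranktwo}.

\subsection*{Comparison with Other Work}
Theorem \ref{A} improves on the main theorem of \cite{Coo} in four ways:
\begin{itemize}
\item the master space is projective, with ample linearisations varying linearly;
\item it serves all polarisations at once;
\item it always recovers the stack;
\item the characteristic is arbitrary.
\end{itemize}
The second main theorem of \cite{Coo} asserts that strictly semistable sheaves occur exactly along a finite union of linear walls. Theorem \ref{C} shows that in general they occur only along a subset of such a union; see the remark at the end of the paper.

In rank one, Fava, Pagani and Viviani \cite{FPV1,FPV3} proved by other methods that polarised compactified Jacobians are locally projective over general bases, and classified all compactified universal Jacobians over $\Mb_{g,n}$. Viviani \cite{Viv} showed that the relatively projective ones are exactly those defined by some $\phi\in V$. Hence over $\Mb_{g,n}$ in rank one, a single $Z$ produces every projective compactified universal Jacobian of degree $d$, up to isomorphism. The rank one cases of Theorem \ref{C} are essentially known \cite{OS,KP,FPV3}.

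Cooper uses the quiver construction of Greb, Ross and Toma \cite{GRT}. We instead twist the sheaves and then vary the linearisation in Simpson's construction \cite{Sim}. Twisting was used in a similar way on surfaces by Matsuki and Wentworth \cite{MW}, and on curves by Alexeev \cite{Ale}. The passage from fibrewise to global GIT follows \cite{Rei,Pan}. For normal varieties, the fan structure of variation of GIT is due to \cite{DH,Tha,Res}; our $Z$ need not be normal or irreducible. The proof of Theorem \ref{B}(3) uses the theorem of Mehta and Seshadri \cite{MS} and the idea of factorising theta functions \cite{NR,Sun}. At a rational vertex, condition (V) is equivalent to the explicit linear inequalities of \cite{AW,Bel}.

\subsection*{Outline of the Paper}
Section \ref{s:prelim} contains preliminaries, and Section \ref{s:stacks} the elementary properties of the stacks $\Jb(\phi)$. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s:git}, \ref{s:walls} and \ref{s:shape} respectively.

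\subsection*{Conventions and Notation}
A \emph{curve} is connected, projective and nodal, over an algebraically closed field. Points and fibres are geometric. A sheaf is \emph{torsion-free} if it has no non-zero subsheaf of finite length; it may vanish on some components. Its \emph{multirank} is the vector of its generic ranks. Half-edges of a dual graph are branches at nodes, so markings do not contribute to valence. A vertex is \emph{rational} if $g_v=0$. Over a general ring, $\beta$ selects a union of connected components of the stack of stable maps of a fixed degree.

\section{Preliminaries}\label{s:prelim}

\subsection{GIT over a Ring}
Let a split reductive group $K$ act on a projective $R$-scheme $Y$ with an ample linearisation. By Seshadri \cite{Ses}, semistability is computed on geometric fibres by the Hilbert--Mumford criterion $\mu(y,\eta)\geq0$. The quotient $Y\git K$ is projective, and its geometric points are the closed orbits in $Y^{ss}$. It is an adequate moduli space for $[Y^{ss}/K]$, and a good one if $\Q\subset R$ \cite[Section 9]{Alp}.

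For a one-parameter subgroup $\eta$ of $GL_w$, let $\|\eta\|$ be the Euclidean norm of its weights.

\begin{lemma}\label{uniform}
Let $U$ be a finitely generated $R$-module.
\begin{enumerate}
\item If $GL_w$ acts on $U$, there is $\varepsilon>0$ with the following properties. Every stable $y\in\PP(U)$ has $\mu(y,\eta)\geq\varepsilon\|\eta\|$ for all $\eta$. Every unstable $y$ has $\mu(y,\eta)\leq-\varepsilon\|\eta\|$ for some $\eta\neq1$.
\item If $PGL_N\times GL_w$ acts on $U$, there is $c'$ with $|\mu(y,(\xi,\eta))-\mu(y,(\xi,1))|\leq c'\|\eta\|$ for all $y,\xi,\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugate the subgroup into the diagonal torus. There $\mu(y,-)$ is the maximum of a subset of a fixed finite set of linear forms, determined by the weights of $U$. So only finitely many such functions occur, and the bounds are clear for each.
\end{proof}

\subsection{Sheaves on Nodal Curves}
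Let $C$ be a curve of genus $g$ with normalisation $\nu:\widetilde C\to C$. Every torsion-free sheaf has a presentation as a generalised parabolic bundle (cf.\ \cite{Bho})
\begin{equation}\label{gpb}
F=\ker\Big(\nu_*E\to\bigoplus_eQ_e\Big).
\end{equation}
Here $E=\nu^*F/\text{torsion}$, and for each node $e=\{h,h'\}$ the space $Q_e$ is a quotient of $E_h\oplus E_{h'}$ onto which both summands surject. Put $q_e=\dim Q_e$. Conversely, any bundle $E$ and any quotients of the spaces $E_h\oplus E_{h'}$ define a torsion-free sheaf.

Let $\phi=(\phi_v)$ be a real vector. The $\phi$-semistable sheaves of all multiranks form an abelian category of finite length. The subobjects of $F$ are the subsheaves $G$ with $\chi(G)=\phi(G)$. Since $\chi(G\otimes L)=\chi(G)+\sum_v\mathrm{rk}_v(G)\deg_vL$, tensoring by $L$ translates $\phi$ by the multidegree of $L$.

\begin{lemma}\label{sections}
Suppose $\phi_v\geq g+1$ for all $v$. Let $F$ be torsion-free with $\chi(F)=\phi(F)$, and put $\delta(G)=h^0(G)-\phi(G)$ for $G\subset F$.
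\begin{enumerate}
\item If $F$ is semistable, then $\delta(G)\leq0$ for all $G$, and $\delta(G)\leq-1$ when $H^1(G)\neq0$. Moreover $F$ is globally generated and $H^1(F)=0$.
\item Otherwise some globally generated $G\subset F$ has $H^1(G)=0$ and $\delta(G)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H^1(G)\neq0$, there is a non-zero map $G\to\omega_C$. Its kernel $G'$ has $h^0(G')\geq h^0(G)-g$ and $\phi(G')\leq\phi(G)-g-1$. Hence $\delta(G')\geq\delta(G)+1$.

The function $\delta$ takes finitely many values, and its maximum is attained at a globally generated $G$. By the above, $H^1(G)=0$, so the maximum equals $\chi(G)-\phi(G)$. As $\delta\geq\chi-\phi$, the maximum is zero exactly when $F$ is semistable. This gives (2) and the inequalities in (1).

In case (1), $\delta(F)\geq0$ forces $H^1(F)=0$. If $F$ were not globally generated, a subsheaf $G$ of colength one would contain all its sections. Then $H^1(G)\neq0$ and $\delta(G)=0$, which is impossible.
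\end{proof}

\begin{lemma}[cf.\ \cite{NS}]\label{smoothing}
A torsion-free sheaf $F$ of uniform rank $r$ on a curve $C$ over $k$ extends flatly over some projective smoothing of $C$ over $k[[t]]$.
\end{lemma}
\begin{proof}
Let $p:C'\to C$ insert a line at each node. Split the surjections onto $Q_e$ in \eqref{gpb}, and glue $E$ to the bundles $(Q_e\otimes\OO)\oplus\OO(1)^{r-q_e}$ on the lines. This gives a vector bundle $E'$ with $p_*E'=F$ and $R^1p_*E'=0$. Extend $E'$ over a regular smoothing of $C'$, and push forward along the contraction of the lines.
\end{proof}

\subsection{Parabolic Bundles}
Consider a vector space with a full flag and weights $0\leq\theta_1\leq\dots\leq\theta_a\leq1$. Choose a basis whose first $i$ vectors span the $i$-th step. For a subspace $S$ with Pl\"ucker coordinates $p_J(S)$, put
\[\wt(S)=\max\Big\{\sum_{j\in J}\theta_j:p_J(S)\neq0\Big\}.\]
The maximum is attained at the set of steps where the intersection of $S$ with the flag jumps. Hence $0\leq\wt(S')-\wt(S)\leq\dim S'/S$ for $S\subset S'$.

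\begin{prop}[\cite{MS,Biq}]\label{ms}
Let $Y$ be a smooth complex curve of genus $\gamma$, with weights $\theta_{h,1},\dots,\theta_{h,a}$ as above at finitely many points $h$. Let $s\in\R$. The following are equivalent.
\begin{enumerate}
\item Some bundle $E$ of rank $a$, with flags in the $E_h$, satisfies $\chi(G)-\sum_h\wt(G_h)\leq s\,\mathrm{rk}\,G$ for all subbundles $G$, with equality for $G=E$.
\item There are $\rho_h\in U(a)$ with eigenvalues $\ee(\theta_{h,i})$ such that $\ee(s)\prod_h\rho_h$ is a product of $\gamma$ commutators.
\end{enumerate}
\end{prop}

This is the Mehta--Seshadri theorem for the parabolic weights $-\theta_{h,i}$, together with an extra point of scalar weight $1-\gamma-s$. Elementary modifications move these weights into $[0,1)$, as in the usual statement.

\subsection{Stable Maps}
We use only the following properties of $\pi:\CC\to\M$:
\begin{itemize}
\item $\M$ is proper over $R$ with finite diagonal, and its coarse space $M$ is projective;
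\item $\M=[I/GL_w]$ for an algebraic space $I$;
\item $\pi$ is a flat proper family of curves of genus $g$ with a relatively ample line bundle.
\end{itemize}
For stable maps the first is proved in \cite{AO}. For the second, take the frame bundle of the direct image of a high power of a relatively ample line bundle; automorphism group schemes act faithfully on this direct image. \emph{We prove Theorems \ref{A} and \ref{B} for every family with these three properties.}

The next lemma is a version of \cite[Converse 1.13]{MFK}.

\begin{lemma}\label{base}
There is a projective $GL_w$-scheme $\overline I\supset I$, with a very ample linearisation $\mathcal A$, such that $\overline I{}^{ss}=\overline I{}^s=I$.
\end{lemma}
\begin{proof}
The map $p:I\to M$ is affine, by \cite[Proposition 8.2.1 and Theorem 4.3.1]{Alp}. Let $s_j\in H^0(M,\OO(1))$ embed $M$ in a projective space. Each $I_{s_j}$ is affine of finite type. So for some $m$, the coordinate rings of the $I_{s_j}$ are generated by finitely many fractions $f/s_j^m$. Choose a finitely generated $GL_w$-submodule $U\subset H^0(I,p^*\OO(m))$ containing these $f$ and all monomials of degree $m$ in the $s_j$. Then $I$ is a closed subscheme of $\bigcup_j\{s_j^m\neq0\}\subset\PP(U)$. Let $\overline I$ be its scheme-theoretic closure in $\PP(U)$.

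Clearly $I\subset\overline I{}^{ss}$. Conversely, an invariant section of positive degree on $\overline I$ restricts on $I$ to a section pulled back from $M$. A power of it is therefore a polynomial in the $s_j$ on $I$, hence on $\overline I$, and so it vanishes outside $I$. Finally, all stabilisers on $I$ are finite. So all orbits in $I$ are closed in $I$, and all points of $I$ are stable.
\end{proof}

\section{Stacks of Semistable Sheaves}\label{s:stacks}

\subsection{The Stability Space}\label{arr}
By Noetherian induction, $\M$ is covered by the images of finitely many integral schemes over which $\CC$ is a union of flat families of integral curves. Hence only finitely many linear forms $\phi\mapsto\phi_v$ occur, and $N^1$ is a lattice of finite rank.

It follows that the hyperplanes $\{\phi(a)=m\}$, for integers $0\leq a_v\leq r$ and $m$, form a locally finite rational arrangement in $V$. Semistability, stability and Jordan--H\"older filtrations are constant on each open face of this arrangement. So we may replace any $\phi$ by a nearby rational point without changing them. For rational $\phi$, a twist makes all $\phi_v$ positive, and $\phi$-semistability becomes Gieseker semistability. In particular it is an open condition.

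\subsection{Translations}\label{transl}
The lattice $\Lambda\subset N^1$ of classes of fibre degree zero acts cocompactly on $V$ by translation. Tensoring by $L\in\Lambda$ identifies $\Jb(\phi)$ with $\Jb(\phi+L)$. The classes $\phi_\LL$ form a bounded set, because each of their degrees $\phi_v$ lies between $0$ and $\chi/r$. A sufficiently large open ball $P$ therefore satisfies the last sentence of Theorem \ref{A}.

\section{The GIT Construction of the Master Space}\label{s:git}

\subsection{Setup}
Choose a rational simplex in $V$ with $P$ in its interior, and let $\phi^i$ be its vertices. Twist by a sufficiently relatively ample line bundle of constant fibre degree. This changes $\chi$ but not the stacks, and lets us assume $\phi^i_v\geq g+1$ for all $i$ and $v$. Put $N=\chi$ and $W=R^N$.

Let $Q\to I$ be the relative Quot scheme of quotients $W\otimes\OO_C\to F$ with $\chi(F)=N$ and uniform rank $r$. A flat family of sheaves is locally free near the generic points of the fibres, so uniform rank $r$ is an open and closed condition (cf.\ \cite[Lemma 8.1.1]{Pan}). Thus $Q$ is projective over $I$. It carries an action of $K=PGL_N\times GL_w$.

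Given a point of $Q$ and a subspace $W'$ of $W$ over its field of definition, write $F'\subset F$ for the subsheaf generated by $W'$. These subsheaves form a bounded family, so there is a constant $c$ with $|\chi(F')-\dim W'|\leq c$.

Take a sufficiently divisible integer $l>c$, and line bundles $L_i$ of class $l\phi^i$ which are high powers of relatively ample ones. If $\mathcal F$ is the universal quotient, then
\[\lambda_i=\det\pi_*(\mathcal F\otimes L_i)\otimes(\det W)^{-l-1}\]
is very ample on $Q$ relative to $I$, by Grothendieck's embedding. The direct image has rank $(l+1)N$. So scalars act trivially, and $\lambda_i$ is $K$-linearised.

For a rational $\phi=\sum t_i\phi^i\in P$, with $\sum t_i=1$, put $\lambda(\phi)=\sum t_i\lambda_i$.

\subsection{The Fibrewise Problem}
Let $z\in Q$, and let $\xi$ be a one-parameter subgroup of $SL(W)$ with weight filtration $W_{\leq m}$. The limit of $z$ is the graded sheaf of the induced filtration of $F$. We have $\chi(F'\otimes L_i)=\chi(F')+l\phi^i(F')$, so the usual weight computation \cite[Lemmas 4.4.3 and 4.4.4]{HL} gives
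\[\mu^{\lambda(\phi)}(z,\xi)=\sum_m\Delta(W_{\leq m}),\qquad
\Delta(W')=l\big(\phi(F')-\dim W'\big)+\chi(F')-\dim W'.\]
Hence $z$ is semistable in its fibre over $I$ if and only if $\Delta(W')\geq0$ for all $W'$.

\begin{prop}\label{fibre}
We have $\Delta\geq0$ if and only if $F$ is $\phi$-semistable and $W\to H^0(F)$ is an isomorphism. In that case, $\Delta(W')=0$ if and only if $W'=H^0(G)$ for a subsheaf $G$ with $\chi(G)=\phi(G)$.
\end{prop}
\begin{proof}
Suppose $F$ is semistable and $W=H^0(F)$. If $H^1(F')\neq0$, Lemma \ref{sections} gives $\Delta(W')\geq l-c>0$. If $H^1(F')=0$, then $\dim W'\leq\chi(F')\leq\phi(F')$. So $\Delta(W')\geq0$, with equality exactly when these three numbers agree. A subsheaf $G$ with $\chi(G)=\phi(G)$ is semistable, hence globally generated with $H^1(G)=0$. This proves the description of the equality case.

Conversely, suppose $\Delta\geq0$. As $l>c$, every $W'$ satisfies
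\begin{equation}\label{rough}
\dim W'<\phi(F')+1.
\end{equation}
Let $T\subset F$ be the maximal subsheaf of finite length. Applying \eqref{rough} to the kernel of $W\to H^0(F/T)$ shows that this map is injective.

If $H^1(F/T)\neq0$, there is a non-zero map $F\to\omega_C$. The kernel $W'$ of $W\to H^0(\omega_C)$ then has $\dim W'\geq N-g$ and $\phi(F')\leq N-g-1$, contradicting \eqref{rough}. Hence $N\leq h^0(F/T)=N-\mathrm{length}(T)$. So $T=0$ and $W=H^0(F)$.

If $F$ were not semistable, the subsheaf $G$ of Lemma \ref{sections}(2) would give $\Delta(H^0(G))=-l\delta(G)<0$.
\end{proof}

\subsection{The Moduli Stacks as GIT Quotients}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\overline I$ and $\mathcal A$ from Lemma \ref{base}. For $m\gg0$ there are finitely generated $K$-submodules $U_i\subset H^0(Q,\lambda_i\otimes\mathcal A^m)$ giving closed immersions $Q\to I\times\PP(U_i)$. Let $Z$ be the scheme-theoretic closure of $Q$ in $\overline I\times\prod_i\PP(U_i)$. The part of $Z$ over $I$ is $Q$.

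Take $\varepsilon$ for $\overline I$, and a common $c'$ for the $U_i$, from Lemma \ref{uniform}. Fix an integer $m_0>c'/\varepsilon$, and define
\[\ell\Big(\sum t_i\phi^i\Big)=m_0\mathcal A+\sum t_i\OO_{\PP(U_i)}(1).\]
This is ample for $\phi\in P$, since then all $t_i>0$.

If $z\in Z$ lies over $\overline I\setminus I$, some $\eta\neq1$ satisfies $\mu^{\ell(\phi)}(z,(1,\eta))\leq(c'-m_0\varepsilon)\|\eta\|<0$. If $z\in Q$, then
\begin{equation}\label{hm}
\mu^{\ell(\phi)}(z,(\xi,\eta))\geq\mu^{\lambda(\phi)}(z,\xi)+(m_0\varepsilon-c')\|\eta\|,
\end{equation}
with equality when $\eta=1$. So the (semi)stable points of $Z$ are the fibrewise (semi)stable points of $Q$. By Proposition \ref{fibre}, these are the $\phi$-(semi)stable sheaves equipped with an isomorphism $W\cong H^0(F)$, up to scalar.

Let $Q^\circ\subset Q$ be the open set where $F$ is torsion-free and $W\cong H^0(F)$. By cohomology and base change, $[Q^\circ/GL_N\times GL_w]$ is the stack of globally generated torsion-free sheaves on the fibres of $\pi$ with $H^1=0$ and the given invariants. The centre of $GL_N$ gives the scalar automorphisms, so $[Q^\circ/K]$ is the rigidification. Restricting this identification to the semistable loci proves (1).

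The first two assertions of (2) and the map to $M$ now follow from Seshadri's theory. It remains to find the closed orbits. The closed orbit in the closure of a semistable orbit is reached by a one-parameter subgroup $(\xi,\eta)$ with $\mu=0$. By \eqref{hm} and Proposition \ref{fibre}, these are exactly the subgroups for which $\eta=1$ and $\xi$ induces a filtration of $F$ by semistable subsheaves. The limit is the associated graded sheaf. Thus the closed orbits are those of the polystable sheaves.
\end{proof}

\section{Wall and Chamber Decompositions}\label{s:walls}

\subsection{The Cells}

\begin{lemma}\label{surj}
If $\Jb(\psi)\subset\Jb(\phi)$, then every sheaf $F$ in $\Jb(\phi)$ has the same $\phi$-Jordan--H\"older factors as some $\psi$-semistable sheaf on the same curve.
\end{lemma}
\begin{proof}
We may assume $\phi$ and $\psi$ are rational. Extend $F$ over a smoothing by Lemma \ref{smoothing}. Line bundles extend over the smoothing, hence so do $\phi$ and $\psi$. Theorem \ref{A}, applied to this family over $k[[t]]$, gives a morphism of projective schemes $\overline J(\psi)\to\overline J(\phi)$. It is an isomorphism on generic fibres, because the generic curve is smooth. Its image is closed, so it contains the point given by $F$.
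\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, except for (3)]
Part (2) is Lemma \ref{surj}.

The set $\sigma(\phi)$ is defined by the inequalities $\psi(G)\geq\chi(G)$, for $G\subset F$ and $F$ in $\Jb(\phi)$. Only finitely many linear forms occur, so it is a rational polyhedron. Let $E(\phi)\subset V$ be defined by the equations $\psi(G)=\chi(G)$, where $G$ runs over the Jordan--H\"older factors of sheaves in $\Jb(\phi)$.

These factors are direct summands of sheaves in $\Jb(\phi)$, so $\sigma(\phi)\subset E(\phi)$. An inequality which is an equality at $\phi$ comes from an iterated extension of such factors, so it is an equality on all of $E(\phi)$. Hence $\sigma(\phi)$ is a neighbourhood of $\phi$ in $E(\phi)$.

Suppose $\phi\in\sigma(\psi)$. We claim that $\sigma(\phi)=\sigma(\psi)\cap E(\phi)$. One inclusion is clear. For the other, let $\psi'\in\sigma(\psi)\cap E(\phi)$, let $F$ be in $\Jb(\phi)$, and let $F_1$ be the $\psi$-semistable sheaf given by Lemma \ref{surj}. Then $F_1$ is $\psi'$-semistable, and its $\phi$-Jordan--H\"older factors $G$ satisfy $\psi'(G)=\chi(G)$. So they are $\psi'$-semistable, and hence so is $F$. This proves the claim.

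The steps of the filtrations of the sheaves $F_1$ give inequalities valid on $\sigma(\psi)$, whose common equality locus is $E(\phi)$. Thus $\sigma(\phi)$ is the face of $\sigma(\psi)$ having $\phi$ in its relative interior. Therefore the cells form a polyhedral decomposition, and (1) holds. Local finiteness and periodicity follow from Section \ref{s:stacks}.
\end{proof}

The proof shows that $\phi\in\WW$ if and only if $E(\phi)\neq V$. Equivalently, some sheaf in $\Jb(\phi)$ has a direct summand $G$ with $\psi(G)$ non-constant on $V$. So Theorem \ref{B}(3) follows from the next proposition.

\subsection{Existence of Semistable Sheaves}

\begin{prop}\label{exist}
A curve $C$ carries a $\phi$-semistable sheaf of multirank $a$ if and only if $a$ is $\phi$-admissible.
\end{prop}
\begin{proof}
\emph{Existence depends only on the dual graph.} We may assume $a\neq0$, and that $\phi$ is rational and positive. Curves with labelled dual graph $\Gamma$ are parametrised by a connected stack over $\Z$, namely a product of stacks of smooth pointed curves. The locus where a semistable sheaf exists is open, since the data \eqref{gpb} deform without obstruction. It is closed by the properness of relative moduli of Gieseker semistable sheaves \cite[Theorem 0.2]{Lan}. So we may take $C$ over $\C$, and we may extend the field freely.

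\emph{Necessity.} Let $F$ be semistable. Admissibility is a closed condition on $\phi$, by compactness of the unitary groups. It is also invariant under integer translations. So again we may assume that $\phi$ is rational and positive. Then $F$ is Gieseker semistable for a very ample $L$ whose multidegree is proportional to $\phi$.

By \cite[Theorem 7.2]{ACK}, for $n_1\gg n_0\gg0$ there are non-zero vector spaces $U_0,U_1$ and a map $U_0\otimes L^{n_0}\to U_1\otimes L^{n_1}$ inducing an isomorphism on $H^0(F\otimes-)$. Since $\dim U_0>\dim U_1$, a general such map is surjective. Its kernel $B$ is a vector bundle, of rank $m$ say, with $H^*(F\otimes B)=0$. Its multidegree is proportional to $\phi$, so $\chi(G\otimes B)=m(\chi(G)-\phi(G))$ for all $G$.

Present $F$ as in \eqref{gpb}. Let $\mathcal B$ be the stack of bundles on $\widetilde C$ with the same invariants as $E$. Let $\mathcal G\to\mathcal B$ parametrise $q_e$-dimensional quotients of the spaces $E_h\oplus E_{h'}$. The determinant of $R\Gamma(-\otimes B)$ gives a section on $\mathcal G$, non-zero at $F$, of the line bundle
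\[D\otimes\bigotimes_e(\det Q_e)^m,\qquad D=\det R\Gamma(E\otimes\nu^*B)^{-1}.\]
By Borel--Weil and the branching rule for rectangular partitions, the direct image of $(\det Q_e)^m$ is
\[S_{(m^{q_e})}(E_h\oplus E_{h'})=\bigoplus S_{\lambda_h}E_h\otimes S_{\lambda_{h'}}E_{h'}.\]
The sum is over pairs of partitions which are complementary in the $q_e\times m$ rectangle. So for some such choice of partitions, $D\otimes\bigotimes_hS_{\lambda_h}E_h$ has a section $s$ on $\mathcal B$ with $s(E)\neq0$.

Write $\lambda_h$ in increasing order with $a_v$ entries, and put $\theta_h=\lambda_h/m$. A flag $E_h^\bullet$ determines an extreme weight quotient $\bigotimes_i(E_h^i/E_h^{i-1})^{\lambda_{h,i}}$ of $S_{\lambda_h}E_h$. By irreducibility under $\prod_hGL(E_h)$, we can choose flags such that $s(E)$ has non-zero image in the tensor product of these quotients.

Let $G\subset E$ be a subbundle. Choose bases of the $E_h$ adapted both to the flags and to the $G_h$. Consider the family $E[t]+t^{-1}G[t]$ over $\mathbb A^1$, which is constant away from $0$. Along this family $s$ is regular and equals the constant $s(E)$. The extreme weight coordinate of a regular section lies in
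\[t^{\chi(G\otimes\nu^*B)-m\sum_h\wt(G_h)}\,\C[t].\]
The exponent must therefore be non-positive, that is,
\begin{equation}\label{par}
\chi(G)-\sum_h\wt(G_h)\leq\phi(G).
\end{equation}
The weights sum to $\sum_eq_e$, so equality holds for $E$, and hence on each component. Proposition \ref{ms} now gives matrices satisfying (V). Complementarity of the partitions gives (E).

\emph{Sufficiency.} Write the eigenvalues of $\rho_h$ as $\ee(\theta_{h,i})$ with $\theta_{h,i}\in[0,1)$. Proposition \ref{ms} gives a flagged bundle $E$ on $\widetilde C$ satisfying \eqref{par}, with equality for $E$.

At an edge $e=\{h,h'\}$, let $\gamma_1,\dots,\gamma_q$ be the non-zero weights at $h$, where $q=q_e$. Those at $h'$ are the $1-\gamma_j$. Using adapted bases, define $f_h:E_h\to\C^q$ and $f_{h'}:E_{h'}\to\C^q$. They kill the vectors of weight zero, and send the vector of weight $\gamma_j$, respectively $1-\gamma_j$, to the $j$-th standard vector.

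Work over the algebraically closed field $\C((t^\R))$ of Hahn series, with valuation $\mathrm{val}$. Put $\tau=\diag(t^{\gamma_j})$, and define $F$ by \eqref{gpb} using the quotients $f_h+\tau f_{h'}$. Then $\chi(F)=\phi(F)$.

For a subbundle $G$ of $E$ over this field, let $S_e$ be the image of $G_h\oplus G_{h'}$ in $Q_e$. Every subsheaf of $F$ has finite colength in some $F\cap\nu_*G$. So it suffices to prove
\begin{equation}\label{goal}
\chi(G)-\sum_e\dim S_e\leq\phi(G).
\end{equation}

Denote limits in Grassmannians by bars, and put $\gamma(J)=\sum_{j\in J}\gamma_j$. Let $p_J$ be the Pl\"ucker coordinates of $S_e$. The non-zero coordinates $J$ of $\overline{S_e}$ minimise $\mathrm{val}(p_J)$. The non-zero coordinates $J'$ of $\overline{\tau^{-1}S_e}$ minimise $\mathrm{val}(p_{J'})-\gamma(J')$. Hence $\gamma(J)\leq\gamma(J')$ for all such $J$ and $J'$. Since $f_h(\overline{G_h})\subset\overline{S_e}$ and $f_{h'}(\overline{G_{h'}})\subset\overline{\tau^{-1}S_e}$, we obtain
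\begin{equation}\label{edge}
\wt(\overline{G_h})+\wt(\overline{G_{h'}})\leq\max_J\gamma(J)+\dim S_e-\min_{J'}\gamma(J')\leq\dim S_e.
\end{equation}

Let $G^0\subset E$ be the limit of $G$ in the Quot scheme, and let $G^1$ be its saturation. Let $n_h$ be the length of $G^1/G^0$ at $h$. The image of $G^0$ in $E_h$ lies in $\overline{G_h}$ and has codimension at most $n_h$ in $G^1_h$. So $\wt(G^1_h)\leq\wt(\overline{G_h})+n_h$. Also $\chi(G^1)\geq\chi(G)+\sum_hn_h$. Thus \eqref{par} for $G^1$ gives $\chi(G)-\sum_h\wt(\overline{G_h})\leq\phi(G)$. Together with \eqref{edge}, this proves \eqref{goal}.
\end{proof}

\section{The Shape of the Walls}\label{s:shape}

\subsection{Witnesses}
From now on $R$ is an algebraically closed field, and $b=r-a$. We use four properties of admissibility.
\begin{itemize}
\item It is preserved by sums, and by restriction to a connected component of the support.
\item The product over all vertices of the determinants in (V) is $\ee(\phi(a))$. So if $\phi(a)\in\Z$, condition (V) may be omitted at any one vertex of positive rank which has rank one or positive genus.
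\item It is unaffected by contracting an edge whose ends have the same value of $a$. Indeed, (E) then says that $\rho_h$ and $\rho_{h'}^{-1}$ are conjugate, and unitary local systems on surfaces can be glued or cut along a circle.
\item Along a chain of rational bivalent vertices, the eigenvalues of the outgoing matrix are multiplied by $\ee(-\phi_v)$ at each vertex. Across an edge where $a$ rises or falls by $j$, exactly $j$ eigenvalues equal to $1$ are \emph{created} or \emph{destroyed}.
\end{itemize}

\begin{prop}\label{rankone}
For $r=1$ and any target, $\WW$ is the union of the hyperplanes $\phi(Y)\in\Z$. Here $Y$ runs over the connected subcurves of fibres with connected complement and with $\phi(Y)$ non-constant on $V$.
\end{prop}
\begin{proof}
The indicator vector of a subcurve is admissible exactly when $\phi$ is integral on its connected components. So these hyperplanes lie in $\WW$. Conversely, given a witness, choose a connected component $Y_0$ of the support of $a$ with $\phi(Y_0)$ non-constant. Each connected component $Y$ of the complement of $Y_0$ has connected complement. It is a union of components of the supports of $a$ and $b$, so $\phi(Y)\in\Z$. For at least one of them $\phi(Y)$ is non-constant.
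\end{proof}

Until Section \ref{s:maps} we take $\M=\Mb_{g,n}$. The group $N^1$ is generated by $\omega_\pi$, the sections $x_i$, and the boundary divisors attached to the types $(\text{genus},\text{markings})$ of separating nodes. See \cite[Fact 1]{KP}, and \cite[Section 2]{Viv} for arbitrary characteristic. The linear form $\phi\mapsto\phi(a)$ takes the following values on these generators:
\begin{itemize}
\item on $\omega_\pi$, the value $\sum_va_v\deg_v\omega_C$;
\item on $x_i$, the value of $a$ at the vertex carrying $x_i$;
\item on a boundary divisor, up to sign, the sum of the jumps of $a$ across the separating edges of that type.
\end{itemize}
By stability, a type occurs at most once on a curve unless one of its sides is unmarked. For $g\geq2$ we write $\phi=\kappa\omega_\pi+\sum\alpha_ix_i+(\text{boundary terms})$.

A point of a rational hyperplane $H\subset V$ is \emph{generic} if it lies on no other rational hyperplane. For a witness at such a point, $H$ is a level set of $\psi\mapsto\psi(a)$. The set $\WW$ is the union of the cells of codimension one. So it is a union of hyperplanes exactly when it contains every $H$ which has a generic point in $\WW$.

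A witness for $\phi$ is \emph{minimal} if it has the fewest possible edges. Then $a$ jumps across every edge. Also, the supports of $a$ and $b$ are connected. Indeed, if the support of $b$ were disconnected, we could restrict $b$ to a component giving a non-constant function. This produces a witness with an edge that can be contracted.

\subsection{Low Genus and Rank Two}

\begin{prop}\label{lowgenus}
If $g\leq1$, then $\WW$ is a union of hyperplanes.
\end{prop}
\begin{proof}
Take a minimal witness at a generic point $\phi$ of $H$.

Suppose $\Gamma$ has a rational leaf $u$. For one of $a$ and $b$, the rank at $u$ exceeds the rank at its neighbour. Then the scalar matrix $\ee(-\phi_u)$ has eigenvalue $1$, so $H$ is an integer level set of $\phi_u$. If $g=0$, admissibility of $a+b$ forces $r\mid\chi$. Now contract all edges not meeting $u$. On this graph, $(1,0)$ and $(r-1,r)$ are admissible at every point of $H$, with identity matrices. So $H\subset\WW$.

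Otherwise $\Gamma$ is a cycle of rational vertices. The two matrices at each vertex commute, so we may take them diagonal. Then (E) and (V) define a finite union of closed subgroups of a compact torus. Hence the set of points for which $(\Gamma,a)$ is a witness is a union of rational affine subspaces. It contains $\phi$, so it contains $H$.
\end{proof}

\begin{prop}\label{ranktwo}
Let $r=2$ and $g\geq2$. Then $\WW$ is the union of the following hyperplanes, where functions constant on $V$ are discarded.
\begin{enumerate}
\item $\phi(A)-\phi(B)\in\chi/2+\Z$. Here $A$ and $B$ are disjoint, possibly empty, subcurves of a stable curve. The rest of the curve is non-empty and connected, and no connected component of $A$ or $B$ is a rational tail.
\item $2\phi(Y)\in\Z$. Here $Y$ and its complement are connected of positive genus.
\end{enumerate}
\end{prop}
\begin{proof}
For (2), take $a=(2,0)$ and identity matrices. For (1), contract the graph to a star with centre $D$, and let $a$ be $2,1,0$ on $A,D,B$. At a vertex of $A$ of positive genus, one eigenvalue suffices to arrange (V). At a rational vertex $u$ of $A$, use $\diag(z,1)$ and $\diag(1,z)$ with $z=\ee(-\phi_u)$ on two half-edges, and the identity on the others. Condition (V) at $D$ follows from $\phi(a)\in\Z$. The same works for $b$. So all these hyperplanes lie in $\WW$.

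Conversely, take a minimal witness at a generic point $\phi$ of $H$. Let $A,D,B$ be the sets of vertices where $a=2,1,0$. Observe first that if a rational vertex $u$ has connected complement, and $\phi_u$ is non-constant on $V$ and integral at $\phi$, then $H$ is of type (1). Indeed, take the empty curve and the complement of $u$ as the two subcurves.

If $D=\emptyset$, then $A$ and $B$ are single vertices. If both have positive genus, $H$ is of type (2). Otherwise the observation applies.

Suppose $D\neq\emptyset$. By connectedness of the supports, every vertex of $A\cup B$ is adjacent to $D$ and has connected complement. Let $u\in A\cup B$ be rational of valence at most two. It carries a marking, so $\phi_u$ is non-constant, and we may assume $z=\ee(-\phi_u)\neq1$. Each rank two matrix at $u$ has an eigenvalue $1$. So (V) forces $u$ to be bivalent, with matrices
\begin{equation}\label{split}
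\diag(z,1),\qquad\diag(1,z)
\end{equation}
in some basis. In particular both edges at $u$ go to $D$.

Remove the leaves lying in $A\cup B$, which all have positive genus. Call what remains the \emph{core}, with vertex set $A_0\cup D\cup B_0$. It has no separating edge. If it is a single vertex, $H$ is of type (1). Otherwise let $\omega(\cdot)\geq0$ denote the degree of the dualising sheaf of the core. By symmetry, assume $\delta=\omega(A_0)-\omega(B_0)\geq0$. Put $\delta'=\omega(D)+2\omega(B_0)$, which has the same parity as $\delta$.

\emph{Case $\delta'\geq2$.} Replace the core by three vertices $A',D',B'$. The vertex $B'$ is rational, with two edges to $D'$. The vertex $A'$ has genus $\lfloor\delta/2\rfloor$, with two edges to $D'$ if $\delta$ is even and three if $\delta$ is odd. The vertex $D'$ has genus $\lfloor\delta'/2\rfloor-1$. Move the markings of $A_0,D,B_0$ to $A',D',B'$, and attach the leaves to $D'$. If $A'$ or $B'$ is unstable, merge it into $D'$. The total genus is unchanged, and so are the values of $\phi(a)$ on the generators of $N^1$. So $H$ is of type (1).

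\emph{Case $\delta'\leq1$.} Then every vertex of $B_0$ is rational and bivalent, so no edge joins $A$ to $B$. If $|D|=1$, then $H$ is of type (1). Suppose $|D|\geq2$. By \eqref{split}, we have $b=\sum_{v\in D}b^v$ with each $b^v$ admissible. Here $b^v$ is $1$ at $v$, is $2$ on the leaves of $B$ attached to $v$, counts the edges to $v$ at each vertex of $B_0$, and is zero elsewhere. Some $b^v$ gives a non-constant function, and hence a witness. As $B\cup D$ is connected, some vertex of $B_0$ has exactly one edge to $v$. The vector $b^v$ does not jump across this edge, contradicting minimality.
\end{proof}

Propositions \ref{rankone}, \ref{lowgenus} and \ref{ranktwo} prove Theorem \ref{C}(1).

\subsection{Incomplete Walls}
The next two propositions prove Theorem \ref{C}(2).

\begin{prop}\label{genusthree}
If $r,g,n\geq3$, there is a hyperplane $H\not\subset\WW$ such that $\WW$ contains a non-empty open subset of $H$.
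\end{prop}
\begin{proof}
Consider curves in which an unmarked rational vertex $u$ joins three tails $T_1,T_2,T_3$, of types $(1,\{1\})$, $(1,\{2\})$ and $(g-2,\{3,\dots,n\})$. Let $t_i=\phi(T_i)$, and let $t_0$ be the degree of $\phi$ on an unmarked elliptic tail. The functions $t_0,t_1,t_2,t_3,\alpha_1,\alpha_2$ are affinely independent on $V$.

Let $\Gamma$ be the following graph of this kind. The tails $T_2$ and $T_3$ are single vertices $v_2$ and $v_3$ without loops. The tail $T_1$ consists of rational vertices $v_0,v_1$ joined by two edges, with $x_1$ on $v_0$ and with $v_1$ adjacent to $u$. On $(u,v_0,v_1,v_2,v_3)$ put
\[a=(r-1,2,1,1,r-2),\qquad b=(1,r-2,r-1,r-1,2).\]
Let $H=\{\phi(a)=0\}$. On $H$ the functions $t_0,t_1,t_2,\alpha_1,\alpha_2$ remain independent, and
\begin{equation}\label{spine}
\phi_u=(r-3)(t_1+t_2)-\alpha_1-(r-2)\chi/r.
\end{equation}

\emph{An open part of $H$ lies in $\WW$.} First, $b$ is admissible on all of $H$. Take diagonal matrices $\rho,\rho'$ at $v_0$. At $v_1$ take $\diag(\rho^{-1},1)$ and $\diag(1,\rho'^{-1})$, and take $\diag(1,\dots,1,y)$ towards $u$. The equations (V) at $v_1$ and $v_0$ alternately determine the entries of $\rho$ and $\rho'$, and finally $y$. The two remaining scalars at $u$ can be chosen to satisfy (V) at $v_2$ and at $u$. Then (V) holds at $v_3$.

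Now consider $a$. Use \eqref{split} at $v_0$. The equations on $T_1$ and $T_2$ then say that, for $i=1,2$, the matrix $\rho_i$ at $u$ is conjugate to $\diag(\ee(s_i),1,\dots,1)$. Here $s_1=t_1+\alpha_1$ and $s_2=t_2$. The only remaining condition is that the third matrix at $u$ have eigenvalue $1$. Equivalently, $\ee(-\phi_u)$ must be an eigenvalue of $\rho_1\rho_2$.

Take $\rho_1,\rho_2$ in a common $U(2)$. As their relative position varies, the trace of $\ee(-(s_1+s_2)/2)\rho_1\rho_2\in SU(2)$ takes all values between $2\cos\pi(s_1+s_2)$ and $2\cos\pi(s_1-s_2)$. We need the value $2\cos\pi(2\phi_u+s_1+s_2)$. This is attained for $(s_1,s_2,\phi_u)$ near $(\frac12,\frac12,\frac14)$. By \eqref{spine}, these three functions are independent on $H$.

\emph{$H$ is not contained in $\WW$.} Choose $\phi^0\in H$ with $t_0=t_2=\alpha_2=0$ and with $1,t_1,\alpha_1$ linearly independent over $\Q$. Suppose $H\subset\WW$. Then a single pair $(\Gamma',a')$ is a witness for a sequence of generic points of $H$ tending to $\phi^0$, and hence also for $\phi^0$.

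The linear form of $a'$ is $k$ times that of $a$, plus a multiple of the degree. Replacing $a'$ by $r-a'$ if necessary, assume $k>0$. Evaluating on boundary divisors shows that $\Gamma'$ has tails $T_1,T_2,T_3$ of the three types. On entering them $a'$ falls by $k(r-2)$, $k(r-2)$ and $k$. In particular $k$ is an integer. The tails are disjoint, so the rest of $\Gamma'$ is a trivalent rational vertex $u$.

For $i=1,2$, the tail $T_i$ is irreducible, or a cycle of two rational curves, or a rational curve with an unmarked elliptic tail. So for an integer vector $c$ on $T_i$, with value $c_i$ at the vertex next to $u$,
\begin{equation}\label{tail}
\phi(c)\in c_it_i+\Z\alpha_i+\Z t_0
\end{equation}
as functions on $V$.

If $a'_u=r$, the restriction of $r-a'$ to $T_2$ is admissible, so $\phi$ is integral on it. By \eqref{tail} this is impossible at a generic point of $H$. So $a'_u\leq r-1$, and $a'$ is at most $1$ at the neighbours of $u$ in $T_1$ and $T_2$.

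Let $\rho_1,\rho_2,\rho_3$ be the matrices at $u$ in a solution for $a'$ at $\phi^0$. For $i=1,2$, the matrix $\rho_i$ has at most one eigenvalue other than $1$, and $\det\rho_i=\ee(\phi^0(a'|_{T_i}))$. By \eqref{tail}, $\rho_2=1$. Likewise every eigenvalue of $\rho_1$ is $1$ or $\ee(t_1+j\alpha_1)$ with $j\in\Z$. Since $k\geq1$, the matrix $\rho_3$ has eigenvalue $1$. So $\ee(-\phi^0_u)$ is an eigenvalue of $\rho_1$. But by \eqref{spine}, $-\phi^0_u\in\alpha_1-(r-3)t_1+\Q$. This contradicts the choice of $t_1$ and $\alpha_1$.
\end{proof}

\begin{prop}\label{genustwo}
The conclusion of Proposition \ref{genusthree} also holds if $r\geq3$, $g=2$ and $n\geq3r-1$.
\end{prop}
\begin{proof}
Join two rational vertices $u_+,u_-$ by three chains, each of $r-1$ rational vertices. Put $x_1$ on $u_-$, one marking on each chain vertex, and the remaining markings on $u_+$. Let $a$ be $0$ at $u_-$ and rise by one across each edge, reaching $r$ at $u_+$. Put $H=\{\phi(a)=1\}$.

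\emph{An open part of $H$ lies in $\WW$.} The chains determine three conjugacy classes at $u_+$ for $a$, and three at $u_-$ for $b$. These depend continuously on $\phi$. In each case we need representatives with product $z=\ee(-\phi_{u_\pm})$. The determinant condition holds on $H$.

Choose a point of $H$ with $\alpha_i=1/r$ for all markings on the chains. There each class has all the $r$-th roots of unity as eigenvalues, and $z^r=(-1)^{r-1}$. Let $\rho_1=\diag(\ee(j/r))_j$, let $\rho_2$ be the cyclic shift, and let $\rho_3=z(\rho_1\rho_2)^{-1}$. Then $\rho_3^r=1$ and $\rho_3$ is conjugate to $\ee(1/r)\rho_3$, so $\rho_3$ lies in the required class.

This triple is irreducible. So at this triple, multiplication is a submersion from the product of the three classes to a coset of $SU(r)$. By the implicit function theorem, solutions persist at nearby points of $H$.

\emph{$H$ is not contained in $\WW$.} The hyperplane $H$ contains a point with $\kappa=1/r$ and $\alpha_i=0$ for $i\neq1$. Suppose that a generic $\phi\in H$ very close to this point has a minimal witness $(\Gamma',a')$.

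The values of $a$ at the markings include $0$, $1$ and $r$. So, after replacing $a'$ by $r-a'$ if necessary, $a'$ defines the same linear form as $a$. Hence its jumps across the separating edges of each type sum to zero. Each jump is non-zero, so separating edges could only occur as the attaching edges of two unmarked elliptic tails. In that case all markings would lie on one vertex, which is impossible.

Thus $\Gamma'$ has no separating edge. It is obtained, by subdividing edges into chains of marked rational vertices, from one of three graphs:
\begin{itemize}
\item two rational vertices $u,u'$ joined by three edges;
\item a rational vertex $u=u'$ with two loops;
\item a genus one vertex $u=u'$ with one loop.
\end{itemize}
Let $p\geq q$ be the values of $a'$ at $u$ and $u'$. Evaluating on $\omega_\pi$ gives $p+q=r$.

By genericity, no non-empty sum of distinct $\alpha_i$ is an integer. So an eigenvalue created along a chain cannot be destroyed later on that chain. Therefore, along a chain from $u$ to $u'$, the total fall of $a'$ is at most $p$. Applying this to $r-a'$ shows that the total rise is at most $r-p$.

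Call a chain \emph{extreme} if $a'$ takes the value $0$ or $r$ on it, ends included. On an extreme chain all $p$ initial eigenvalues are destroyed; for the value $r$, this is because the total fall is at least $r-q=p$. At every chain vertex where $a'\neq0$, the number $\phi_v$ is close to $0$. So both end matrices of an extreme chain are close to the identity.

If $p=r$, all three chains are extreme. Then (V) at $u$ makes $\ee(1/r)$ close to $1$, which is false. So $0<p<r$. Then no chain contains both the values $0$ and $r$, so at least two chains are extreme. This excludes the graph with one loop. For the graph with two loops, (V) makes $\ee(2/r)$ close to $1$, which is false as $r\geq3$.

In the remaining graph, (V) makes both end matrices of the third chain close to the scalar $\ee(-1/r)$. An eigenvalue close to $\ee(-1/r)$ is never destroyed along the chain. By (E), it gives an eigenvalue close to $\ee(1/r)$ at $u'$. This again contradicts $r\geq3$.
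\end{proof}

\subsection{Arbitrary Targets}\label{s:maps}

\begin{proof}[Proof of Theorem \ref{C}(3)]
The case $r=1$ is Proposition \ref{rankone}. Let $r,g,n\geq3$. Write $V_0$ and $\WW_0$ for the stability space and the walls over $\Mb_{g,n}$. Pullback under stabilisation maps $V_0$ to $V$. Let $\WW'\subset V_0$ be the set of points near which the resulting stack over $\Mb_{g,n}(X,\beta)$ is not constant.

If $\WW$ were a union of hyperplanes, the cells would be the faces of that arrangement. Then $\WW'$ would be a union of hyperplanes too. By the proof of Theorem \ref{B}, $\WW'$ consists of the points having a witness whose function is non-constant on $V_0$.

The vertices contracted by stabilisation are rational and have $\phi_v=0$. Deleting such leaves and suppressing such bivalent vertices preserves admissibility. So $\WW'\subset\WW_0$.

On the other hand, in the graph of Proposition \ref{genusthree}, replace $v_3$ by a stable map in $\Mb_{g-2,n-1}(X,\beta)$. Keep $a$ constant on this map, and send the other components to a point of $X$. This shows that $\WW'$ contains a non-empty open subset of $H$. Since $H\not\subset\WW_0$, the set $\WW'$ is not a union of hyperplanes.
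\end{proof}

\begin{remark}
Over $\Mb_{g,n}$ with $n\geq1$ and $\gcd(r,d)=1$, the set $\WW$ is exactly the locus where strictly semistable sheaves exist. Indeed, suppose a proper Jordan--H\"older factor gave a constant function on $V$. Its linear form would be $c$ times the degree. Evaluating on $x_1$ and on an ample class gives $c\in\Z$ and $0<c<r$. Then its Euler characteristic $c\chi/r$ would not be an integer.

Now take a rational simplex whose interior meets both $H\setminus\WW$ and the open part of $H$ contained in $\WW$. Twist until its vertices are relatively ample, and use them as the sheaves $\LL_i$ of \cite{Coo}. In the resulting simplex of polarisations, the strictly semistable locus is not a finite union of linear walls.
\end{remark}

\end{document}
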